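\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

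\title[The phase diagram of transient RWRS]{Deviations of a transient random walk in random scenery: a general variational formula and the full phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{0.5cm}

\begin{quote}
{\small {\bf Abstract:} Let $Z_n=\sum_{k=0}^{n-1}Y_{S_k}$ be a random walk in random scenery on $\Z^d$, $d\ge3$, with a symmetric finite-range walk and a centered i.i.d.~scenery having moments of all orders. We show that a single variational formula governs $\log\P(\frac1nZ_n>t_n)$, from the central limit scale $t_n\gg n^{-1/2}$ on. No regularity of the tail of the scenery is needed. We then evaluate the formula for sceneries that are bounded above or have a Weibull tail of any index $q\ge1$. This gives the speed and the exact constant throughout the phase diagram of Asselah and Castell, including the boundaries between the phases, the critical dimension $d=4$ and the critical index $q=d/2$. The proof writes the conditioned scenery as a profile plus a martingale noise, and shows that the noise only shifts the principal eigenvalue by an explicit constant.}
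\end{quote}

\section{Introduction}

\subsection{The model}

Fix $d\ge3$. Let $S=(S_k)_{k\in\N_0}$ be a random walk on $\Z^d$ with $S_0=0$. We assume that its step distribution $p$ is symmetric, has finite support and charges every unit vector, as for simple random walk. Let $Y=(Y_z)_{z\in\Z^d}$ be i.i.d.~with law $\mu$ and independent of $S$. The {\it random walk in random scenery} is
$$
Z_n=\sum_{k=0}^{n-1}Y_{S_k}=\la Y,\ell_n\ra,\qquad\mbox{where}\quad\ell_n(z)=\sum_{k=0}^{n-1}\1_{\{S_k=z\}},
$$
and $\P$ is the joint law of walk and scenery. If $Y_0$ is centered with variance $\sigma^2$, then by \cite{KS79} $n^{-1/2}Z_n$ is asymptotically normal with variance
$$
v=\sigma^2(2G-1),\qquad\mbox{where}\quad G=\sum_{k\ge0}\P(S_k=0).
$$
Our subject is $\P(Z_n>nt_n)$ for $t_n\gg n^{-1/2}$, that is, for $t_nn^{1/2}\to\infty$. Walk and scenery can share the cost of this event in several ways. Which one is best depends on $d$, on $t_n$ and on the index $q$ in $-\log\P(Y_0>t)\approx t^q$.

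The exact logarithmic asymptotics are known in the following regions. Gantert, van der Hofstad and K\"onig \cite{GHK06} treated $q<1$ with $t_n$ not too small, where one site produces the deviation. Gantert, K\"onig and Shi \cite{GKS07}, following the work \cite{AC03} on Brownian motion, treated $q>d/2$ with $t_n$ constant or $1\ll t_n\ll n^{1/q}$, where the whole walk is confined to a large ball. They left open the cases $t_n\to0$, $1<q<d/2$ and $q=d/2$. Fleischmann, M\"orters and Wachtel \cite{FMW08} proved Gaussian asymptotics for $t_n\ll n^{-1/3}$ under Cram\'er's condition. For $d\ge5$, $1<q<d/2$ and symmetric unimodal sceneries, Asselah \cite{As09} obtained a rate constant by subadditivity in the interior of the region where a few sites dominate.

The general picture was drawn by Asselah and Castell \cite{AC07a,AC07b} for $d\ge5$ and by Asselah \cite{As08} for $d=3$. Their phase diagrams give the exponent of the speed when $t_n$ is a power of $n$. The upper and lower bounds have different constants, and in Region~III of \cite{AC07b}, the non-Gaussian moderate deviations for light tails, they are not of the same order. For Gaussian sceneries the problem reduces to one on self-intersections; see \cite{Ca10} for $d=4$. For other sceneries, even for fair coin tossing, we know of no rate constant for $n^{-1/3}\ll t_n\ll1$ and $q\ge d/2$, in any dimension $d\ge3$.

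\subsection{Our main results}

The works above use a separate method for each region. We prove one formula for all regions, under the following hypothesis.

\medskip
\noindent{\bf Moment Assumption.} {\it $\E[Y_0]=0$, $\E[Y_0^2]=\sigma^2>0$, and $\E[|Y_0|^k]<\infty$ for every $k\in\N$.}
\medskip

It is in force throughout. Call a sequence {\it negligible} if it is $\Ocal(n^{-k})$ for every $k$. By the Moment Assumption we can fix $K=K_n\to\infty$ such that $K=n^{o(1)}$ and $\P(|Y_0|\ge K)$ is negligible. Put $\overline Y_z=(Y_z\wedge K)\vee(-K)$. The cost of raising the scenery at one site to the height $h$ is given by $\varphi_n(0)=0$ and
\begin{equation}
\varphi_n(h)=\begin{cases}\sup_{s\ge0}\big[sh-\log\E[\e^{s\overline Y_0}]\big]&\mbox{if }0<h<K,\\
-\log\P(Y_0\ge h)&\mbox{if }h\ge K.\end{cases}
\end{equation}
Let $\Fcal$ be the set of finitely supported functions $\Z^d\to[0,\infty)$, and let $P$ be the transition operator of the walk. For $y,\ell\in\Fcal$ put
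$$
\Phi_n(y)=\sum_z\varphi_n(y(z)),\qquad I(\ell)=\sup_{u>0}\sum_z\ell(z)\log\frac{u(z)}{Pu(z)}.
$$
Thus $I$ is the Donsker--Varadhan functional. Our formula is
\begin{equation}\label{Jdef}
J_n(x)=\inf\Big\{\Phi_n(y)+I(\ell)+\frac{(x-\la y,\ell\ra)_+^2}{2vn}\colon y,\ell\in\Fcal,\ \|\ell\|_1\le n\Big\}.
\end{equation}

\begin{theorem}\label{main}
Let $t_n\gg n^{-1/2}$, and assume that, for some $\delta\in(0,1)$ and all large $n$,
\begin{equation}\label{tnass}
-\log\P\big(Y_0\ge(1+\delta)t_n\big)\le n^{1-\delta}(1\vee t_n).
\end{equation}
Then, for every $\eps\in(0,\delta)$ and all large $n$,
\begin{equation}\label{mainineq}
(1-\eps)J_n\big((1-\eps)nt_n\big)\le-\log\P(Z_n>nt_n)\le(1+\eps)J_n\big((1+\eps)nt_n\big).
\end{equation}
\end{theorem}

Condition \eqref{tnass} is automatic if $t_n\to0$. It is automatic for all $t_n$ if the tail is exponential or heavier, as in \cite{GHK06}. Our second result evaluates \eqref{Jdef} for the sceneries of the phase diagram. Write $t_*=\operatorname{ess\,sup}Y_0$.

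\medskip
\noindent{\bf Tail Assumption.} {\it Either $\log\P(Y_0>t)\sim-Dt^q$ as $t\to\infty$, for some $q\in[1,\infty)$ and $D>0$, or $t_*<\infty$, in which case we put $q=\infty$.}
\medskip

Two mechanisms compete with the Gaussian one. The first is a {\it peak}: very high values on a set of bounded size. With $\frac1q+\frac1{q'}=1$, its cost is, for $q\le d/2$,
\begin{equation}\label{peak}
\Pi(x)=\min_{h>0}\Big[Dh^q+\frac{\rho x}h\Big]=\kappa x^{\frac q{q+1}},\qquad\rho=\inf_{\ell\in\Fcal\setminus\{0\}}\frac{I(\ell)}{\|\ell\|_{q'}},\qquad\kappa=(q+1)D^{\frac1{q+1}}\Big(\frac\rho q\Big)^{\frac q{q+1}}.
\end{equation}
Here $\rho\in(0,\infty)$ by Lemma~\ref{DV}. For $q>d/2$ we put $\Pi(x)=\infty$.

The second is an {\it island}: a large region in which the scenery is raised and the walk lingers. Let $\Gamma$ be the covariance matrix of $p$, let $\Dcal(F)=\frac12\int_{\R^d}\nabla F\cdot\Gamma\nabla F$, and let $H^*(h)=\sup_{s\ge0}[sh-\log\E[\e^{sY_0}]]$. With infima over $F\in H^1(\R^d)$ and measurable $g\ge0$, put
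\begin{equation}\label{chidef}
\chi(t)=\inf\Big\{\Dcal(F)+\int H^*(g)\colon\|F\|_2\le1,\ \int gF^2\ge t\Big\}
\end{equation}
(the formula of \cite{GKS07} in dual form) and
\begin{equation}\label{gammadef}
\gamma=\begin{cases}\inf\big\{\Dcal(F)+\frac1{2\sigma^2}\int g^2\colon\|F\|_2\le1,\ \int gF^2\ge1\big\}&\mbox{if }d=3,\\[1mm]
\inf\big\{\Dcal(F)+\int H^*(g)\colon\int gF^2\ge1\big\}&\mbox{if }d\ge4.\end{cases}
\end{equation}
The cost of an island is
$$
A_n(x)=\begin{cases}n^{\frac d{d+2}}\chi(x/n)&\mbox{if }q\ge d/2,\\
\gamma n^{-1/5}x^{4/5}&\mbox{if }q<d/2\mbox{ and }d=3,\\
\infty&\mbox{if }q<d/2\mbox{ and }d\ge4.\end{cases}
$$
In all cases we set $\Pi(0)=A_n(0)=0$. Finally, let
\begin{equation}
M_n(x)=\min\Big\{\frac{x_0^2}{2vn}+\Pi(x_1)+A_n(x_2)\colon x_0,x_1,x_2\ge0,\ x_0+x_1+x_2=x\Big\}.
\end{equation}

\begin{theorem}\label{diagram}
Let the Tail Assumption hold and let $t_n\gg n^{-1/2}$.
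\begin{enumerate}
\item[(i)] If $q<\infty$ and $t_n\ll n^{1/q}$, or if $q=\infty$ and $\limsup t_n<t_*$, then
$$
\log\P(Z_n>nt_n)\sim-M_n(nt_n).
$$
\item[(ii)] If $q<\infty$ and $t_n\sim\tau n^{1/q}$ with $\tau>0$, then $\log\P(Z_n>nt_n)\sim-n\Theta(\tau)$, where
$$
\Theta(\tau)=\inf\big\{I(\ell)+D\tau^q\|\ell\|_{q'}^{-q}\colon\ell\in\Fcal,\ 0<\|\ell\|_1\le1\big\}.
$$
\item[(iii)] If $q<\infty$ and $t_n\gg n^{1/q}$, then $\log\P(Z_n>nt_n)\sim-k_pDt_n^q$, where $k_p=1$ if $p(0)>0$ and $k_p=2$ otherwise.
\end{enumerate}
\end{theorem}

Part (iii) is elementary and is included for completeness. Let us spell out the pure phases below the linear scale. At the thresholds between them, $M_n$ describes the crossover.

\begin{cor}\label{phases}
Let the Tail Assumption hold, let $n^{1/2}\ll x_n\ll n$, and put $\alpha=q\wedge\frac d2$. For $d\ge4$,
$$
-\log\P(Z_n>x_n)\sim\begin{cases}x_n^2/(2vn)&\mbox{if }x_n\ll n^{\frac{\alpha+1}{\alpha+2}},\\
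c_*\,x_n^{\frac\alpha{\alpha+1}}&\mbox{if }x_n\gg n^{\frac{\alpha+1}{\alpha+2}},\end{cases}
\qquad c_*=\begin{cases}\kappa&\mbox{if }q<d/2,\\ \kappa\wedge\gamma&\mbox{if }q=d/2,\\ \gamma&\mbox{if }q>d/2.\end{cases}
$$
For $d=3$,
$$
-\log\P(Z_n>x_n)\sim\begin{cases}x_n^2/(2vn)&\mbox{if }x_n\ll n^{2/3},\\
\Pi(x_n)\wedge\gamma n^{-1/5}x_n^{4/5}&\mbox{if }x_n\gg n^{2/3}.\end{cases}
$$
The constants $c_*$ and, for $d=3$, $\gamma$ are positive and finite.
\end{cor}

The constant $\gamma$ sees only the variance of the scenery if $d=3$, whereas its whole law enters \eqref{gammadef} if $d\ge4$. As an example, for simple random walk on $\Z^4$ and a fair $\pm1$ scenery we find
\begin{equation}\label{example}
\log\P(Z_n>x_n)\sim-\frac32\Big(\frac{\pi^2}6\Big)^{1/3}x_n^{2/3},\qquad n^{3/4}\ll x_n\ll n.
\end{equation}

\subsection{Outline of the proof}

The usual approach integrates out the scenery and then studies a nonlinear functional of $\ell_n$. We instead condition on $\{Z_n>nt_n\}$ and reveal the scenery site by site. This writes $Y$, essentially, as $y+\xi$, where $y$ consists of conditional means and $\xi$ of martingale differences. By the chain rule for entropy, the profile $y$ costs at least $\Phi_n(y)$. This device is standard in the weak convergence approach to large deviations \cite{DE97}, and is related to the mean-field approximations of \cite{CD16,Au19}. Its advantage here is that only the {\it typical} behavior of $\xi$ has to be understood.

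Given the scenery, the cost for the walk is expressed by principal eigenvalues. All cubes in this paper are cubes in $\Z^d$ of side at least two. For a cube $B$ and $U\colon B\to\R$ let
\begin{equation}\label{Lambdadef}
\Lambda_B(U)=\log\max\Big\{\frac{\la f,Pf\ra}{\la f,\e^{-U}f\ra}\colon f\ne0,\ \operatorname{supp}f\subset B\Big\}.
\end{equation}
Let $B_n$ be the smallest centered cube containing all sites that the walk can reach in $n$ steps. A {\it noise} is a family $(\xi_z)_{z\in B_n}$, on any filtered probability space, which satisfies $|\xi_z|\le2K$ and is a martingale difference sequence for some deterministic order $\prec$ of $B_n$. We write $s_z$ for the conditional variance of $\xi_z$ given the past. The key fact is that a noise of strength $\lambda$ acts like the constant $v\lambda^2/2$, whatever profile is added to it.

\begin{prop}\label{noise}
Fix $\delta_0>0$ and a sequence $\theta=\theta_n\in[n^{-1/2},n^{-\delta_0}]$, and put $\eta=\theta^{1/6}$. For any noise, the following holds outside an event of negligible probability. For every cube $B\subset B_n$, every $\lambda\in[0,\theta]$ and every $y\colon B\to[0,\infty)$ such that
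\begin{equation}\label{varcond}
y(z)\ge\theta^{1/2}\quad\mbox{or}\quad|s_z-\sigma^2|\le\theta^{1/5},\qquad\mbox{for each }z\in B,
\end{equation}
the number $a=\Lambda_B(\lambda(y+\xi))$ satisfies
\begin{equation}\label{noiseineq}
\Lambda_B\big((1-\eta)\lambda y\big)-\eta(\theta^2+|a|)\le a-\frac{v\lambda^2}2\le\Lambda_B\big((1+\eta)\lambda y\big)+\eta(\theta^2+|a|).
\end{equation}
\end{prop}

The shift $v\lambda^2/2$ is the analogue of the self-energy of the weakly disordered Anderson model, see \cite{El09}. We extract it with a corrector, as in homogenization theory. Its Legendre transform is the last term in \eqref{Jdef}. Since the proposition makes no assumption on the shape of $y$, the phases need not be told apart in the probabilistic part of the proof. They appear only in the following deterministic statement.

\begin{prop}\label{evaluation}
In case {\rm(i)} of Theorem~\ref{diagram}, $J_n(nt_n)\sim M_n(nt_n)$. In case {\rm(ii)}, $J_n(nt_n)\sim n\Theta(\tau)$.
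\end{prop}

Section~\ref{sec-noise} proves Proposition~\ref{noise}, Section~\ref{sec-main} proves Theorem~\ref{main}, and Section~\ref{sec-eval} proves Proposition~\ref{evaluation} and Theorem~\ref{diagram}. Section~\ref{sec-open} discusses what remains open.

\section{Approximation of the noise by a constant}\label{sec-noise}

Section~\ref{sec-prelim} collects some facts on $I$, $\Lambda_B$ and $\varphi_n$, and Section~\ref{sec-noiseproof} contains the proof of Proposition~\ref{noise}. Constants $c,C$ do not depend on $n$, and $n$ is always large.

\subsection{Preliminary estimates}\label{sec-prelim}

Let $\Ecal(f)=\la f,(1-P)f\ra$. It is comparable to the nearest-neighbor Dirichlet form, so the Sobolev inequality $\|f\|_{2d/(d-2)}^2\le C\Ecal(f)$ holds for finitely supported $f$. For such $f$ and any function $u$,
\begin{equation}\label{gst}
\la uf,P(uf)\ra=\la uPu,f^2\ra-\frac12\sum_{z,z'}p(z-z')u(z)u(z')\big(f(z)-f(z')\big)^2.
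\end{equation}
The number $\e^{\Lambda_B(U)}$ is the norm of the nonnegative irreducible matrix $\e^{U/2}P\e^{U/2}$ restricted to $B$. Hence there is a {\it ground state} $u$, positive on $B$ and zero elsewhere, with $\e^UPu=\e^{\Lambda_B(U)}u$ on $B$. As the norm dominates each entry,
\begin{equation}\label{maxU}
\max_BU\le2\Lambda_B(U)+C\qquad\mbox{if }U\ge-1.
\end{equation}
For $V\in\Fcal$ put $\Lambda(V)=\sup_B\Lambda_B(V)\ge0$, and for $y\in\Fcal$ put $\Psi_y(\lambda)=\frac12v\lambda^2+\Lambda(\lambda y)$. The next lemma is standard Donsker--Varadhan theory.

\begin{lemma}\label{DV}
{\rm(a)} $I$ is subadditive and positively homogeneous, and $I(fPf)\le\Ecal(f)\le I(f^2)$ for $f\in\Fcal$. In particular, $\|\ell\|_r\le CI(\ell)$ for $r\ge\frac d{d-2}$.

{\rm(b)} $\Lambda(V)=\sup\{\la V,\ell\ra-I(\ell)\colon\ell\in\Fcal,\ \|\ell\|_1\le1\}$. In particular, $\Psi_y$ is convex and $\Psi_y(0)=0$.

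{\rm(c)} $J_n(x)=\inf_{y\in\Fcal}\big[\Phi_n(y)+\max_{\lambda\ge0}\big(\lambda x-n\Psi_y(\lambda)\big)\big]$.
\end{lemma}

\begin{proof}
(a) $I$ is a supremum of linear functionals. Taking $u=f+c$ with $c\downarrow0$ and using $\log r\ge1-1/r$ gives $I(f^2)\ge\Ecal(f)$. For $u>0$ and $Pf(z)>0$, Jensen's inequality gives
$$
\log\frac{Pu(z)}{Pf(z)}\ge\sum_{z'\colon f(z')>0}\frac{p(z-z')f(z')}{Pf(z)}\log\frac{u(z')}{f(z')}.
$$
Multiply by $f(z)Pf(z)$, sum over $z$ and use the symmetry of $p$. This yields
\begin{equation}\label{IfPf}
I(fPf)\le\sum fPf\log\frac f{Pf}\le\Ecal(f).
\end{equation}

(b) Let $u$ be the ground state of $V$ in $B$, normalized by $\la u,Pu\ra=1$. By \eqref{IfPf}, $\ell=uPu$ satisfies $I(\ell)\le\la V,\ell\ra-\Lambda_B(V)$. Conversely, given $\ell$, take $B$ large and use $u+\1_{B^{\rm c}}$ in the definition of $I$. This gives $I(\ell)\ge\la V,\ell\ra-\|\ell\|_1\Lambda(V)$.

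(c) The last term in \eqref{Jdef} is the maximum of $\lambda(x-\la y,\ell\ra)-nv\lambda^2/2$ over $\lambda\ge0$, and it is attained in $[0,x/(nv)]$. The minimax theorem \cite{Fa53} applies to a function that is concave and continuous in $\lambda$ on a compact interval and convex in the other variable. Interchange $\inf_\ell$ and $\max_\lambda$ and use (b).
\end{proof}

The function $\varphi_n$ is nondecreasing, and $\varphi_n(h)\le-\log\P(Y_0\ge h)$. Write $\Ent$ for relative entropy. For $0<h<K$ we have the classical identity
\begin{equation}\label{phient}
\varphi_n(h)=\inf\big\{\Ent(\nu|\mu)\colon\E_\nu[\overline Y_0]\ge h\big\}.
\end{equation}
If finite, the infimum is attained by an exponential tilt or by conditioning on the largest value of $\overline Y_0$. In both cases $\d\nu/\d\mu$ is nondecreasing. Put $\delta_n=\E[(|Y_0|-K)_+]$. This sequence is negligible, and $|\E[\overline Y_0]|\le\delta_n$.

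\begin{lemma}\label{philemma}
{\rm(a)} If $1/n\le h_n\to0$, then $\varphi_n(h_n)\le(1+o(1))h_n^2/(2\sigma^2)$.

{\rm(b)} If $\theta$ is as in Proposition~\ref{noise} and $\Ent(\nu|\mu)\le\theta^{1/2}$, then $|\operatorname{Var}_\nu(\overline Y_0)-\sigma^2|\le\theta^{1/5}$.
\end{lemma}

\begin{proof}
(a) Let $X$ be $(Y_0\wedge m)\vee(-m)$ minus its mean, with $m$ large and fixed. Use the density $1+bX$ in \eqref{phient}, where $b=(h_n+\delta_n)/\E[X\overline Y_0]$. Its entropy is $(\frac12+o(1))h_n^2\E[X^2]/\E[XY_0]^2$. Now let $m\to\infty$.

(b) The difference $\operatorname{Var}_\mu(\overline Y_0)-\sigma^2$ is negligible. By Pinsker's inequality, passing from $\mu$ to $\nu$ changes the variance by at most $CK^2\theta^{1/4}$.
\end{proof}

\subsection{Proof of Proposition~\ref{noise}}\label{sec-noiseproof}

Write $\Ot(r)$ for a quantity bounded in modulus by $n^{o(1)}r$, uniformly in all parameters. Since $\theta\le n^{-\delta_0}$, we have $\Ot(\theta^{1/5})=o(\eta)$. Extend $\xi$ and $s$ by zero outside $B_n$. If $b_z$ are predictable and $|b_z|\le c_z$ with deterministic $c_z$, then Azuma's inequality gives
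\begin{equation}\label{azuma}
\Big|\sum_zb_z\xi_z\Big|\le K\|c\|_2\log n
\end{equation}
outside an event of negligible probability. We use such bounds polynomially many times and work on the event where all of them hold. This event does not depend on $B$, $\lambda$ or $y$.

\medskip\noindent{\it Step 1: the corrector.}
Let $m=\theta^{8/5}$ and $G_m=(1+m-P)^{-1}\1_{\{0\}}$. Since $1-\widehat p(k)\ge c|k|^2$ on $[-\pi,\pi]^d$ and $d\ge3$, Fourier inversion gives
$$
\|G_m\|_2\le Cm^{-1/4}=C\theta^{-2/5},\qquad|G-G_m(0)|\le Cm^{1/2}=C\theta^{4/5}.
$$
Put $\psi=G_m*\xi$, so that $P\psi=(1+m)\psi-\xi$. By \eqref{azuma}, $\psi=\Ot(\theta^{-2/5})$ on $B_{2n}$. Hence also
$$
\zeta:=\xi\psi-\tfrac12\xi^2-(G-\tfrac12)s=\Ot(\theta^{-2/5}).
$$
Partition $\Z^d$ into cubes $Q$ of side $L=\lceil\theta^{-2/5}\rceil$. With $c(z,z')=(\1_Q(z)+\1_Q(z'))G_m(z-z')$,
$$
\sum_Q\zeta=\big(G_m(0)-\tfrac12\big)\sum_Q(\xi^2-s)+\big(G_m(0)-G\big)\sum_Qs+\sum_z\xi_z\sum_{z'\prec z}c(z,z')\xi_{z'}.
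$$
The first term is $\Ot(|Q|^{1/2})$ by Azuma's inequality, and the second is $\Ot(\theta^{4/5}|Q|)$. In the third, each inner sum is at most $K\|c(z,\cdot)\|_2\log n$ in modulus, by \eqref{azuma}. Truncate it at this level and apply \eqref{azuma} again. As $\sum_{z,z'}c(z,z')^2\le4|Q|\|G_m\|_2^2$, the third term is $\Ot(|Q|^{1/2}\theta^{-2/5})$. Since $|Q|^{-1/2}\le\theta^{3/5}$, the average of $\zeta$ over each $Q$ is $\Ot(\theta^{1/5})$.

Let $f$ be finitely supported. By the $\ell^1$-Poincar\'e inequality in each $Q$ and the Cauchy--Schwarz inequality, replacing $f^2$ by its averages over the cubes $Q$ changes it by at most $CL\|f\|_2\Ecal(f)^{1/2}$ in $\ell^1$. Therefore
\begin{equation}\label{zetabound}
\lambda^2\la\zeta,f^2\ra=\Ot(\theta^{11/5})\|f\|_2^2+\Ot(\theta^{6/5})\|f\|_2\Ecal(f)^{1/2}=\Ot(\theta^{1/5})\big(\theta^2\|f\|_2^2+\Ecal(f)\big).
\end{equation}

\medskip\noindent{\it Step 2: comparison of quadratic forms.}
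Put $V=\lambda y$ and $a_0=v\lambda^2/2=(G-\frac12)\sigma^2\lambda^2$. If $|a|>1$, then \eqref{noiseineq} follows from $|a-\Lambda_B(V)|\le2K\theta$ and the monotonicity of $\Lambda_B$. So let $|a|\le1$. Then $V\le C$ by \eqref{maxU}.

Let $u=1+\lambda\psi$. Then $u=1+\Ot(\theta^{3/5})$ on $B_{2n}$, and $Pu=u-\lambda\xi+m\lambda\psi$. On $B$ we obtain
\begin{align*}
uPu-u^2\e^{-\lambda\xi}&=u(u-1)\lambda\xi-\tfrac12u^2\lambda^2\xi^2+um\lambda\psi+\Ot(\theta^3)\\
&=\lambda^2\big(\xi\psi-\tfrac12\xi^2\big)+\Ot(\theta^{11/5})=a_0+\lambda^2\zeta+\Ot(\theta^{1/5})(\theta^2+V).
\end{align*}
The last step uses \eqref{varcond}: at each site, $\lambda^2|s-\sigma^2|$ is at most $\theta^{11/5}$ or at most $CK^2\theta^{1/2}V$. For $f$ supported in $B$ let
$$
\Delta(f)=\la uf,P(uf)\ra-\la\e^{a-V-\lambda\xi},u^2f^2\ra,
$$
and abbreviate $w=\theta^2+|a|+V$, a bounded function. We have
\begin{align*}
uPu-u^2\e^{a-V-\lambda\xi}&=\big(uPu-u^2\e^{-\lambda\xi}\big)+u^2\e^{-\lambda\xi}\big(1-\e^{a-V}\big)\\
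&=1-\e^{a-a_0-V}+\lambda^2\zeta+\Ot(\theta^{1/5})w.
\end{align*}
Hence \eqref{gst} and \eqref{zetabound} give
\begin{equation}\label{Delta}
\Delta(f)=\la1-\e^{a-a_0-V},f^2\ra-\Ecal(f)+o(\eta)\big(\Ecal(f)+\la w,f^2\ra\big).
\end{equation}
By the definition of $a$, we have $\Delta(f)\le0$ for all $f$, with equality for some $f_0\ne0$. Solve \eqref{Delta} for $\Ecal(f)$. Since $|1-\e^{a-a_0-V}|\le Cw$ and the exponents are bounded, we find
$$
\Ecal(f)\ge\la1-\e^{a-a_0-V+\eta w},f^2\ra\quad\mbox{for all }f,\qquad\Ecal(f_0)\le\la1-\e^{a-a_0-V-\eta w},f_0^2\ra.
$$
By \eqref{Lambdadef}, these are the two inequalities in \eqref{noiseineq}.\qed

\section{Entropy estimates, and the proof of Theorem~\ref{main}}\label{sec-main}

Write $x=nt_n$. We dispose of very small deviations in Section~\ref{sec-reduction}. The upper and the lower bound on the probability follow in Sections~\ref{sec-upper} and \ref{sec-lower}. We need one fact on self-intersections, which is contained in the concentration inequalities of \cite[Section~3]{FMW08}: there are $\eps_n\to0$ such that
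\begin{equation}\label{silt}
\P\big(\big|\|\ell_n\|_2^2-(2G-1)n\big|>\eps_nn\big)\quad\mbox{is negligible}.
\end{equation}

\subsection{A reduction}\label{sec-reduction}

Suppose first that $x=\Ocal(\sqrt{n\log n})$. Outside an event of negligible probability, $Y=\overline Y$ on $B_n$, $\|\ell_n\|_\infty\le\log^2n$ (local times have geometric tails), and the event in \eqref{silt} fails. Along any sequence of paths with the last two properties, for fixed $r\in\R$ and $\lambda=rx/n$,
$$
\log\E\big[\e^{\lambda\la\overline Y,\ell_n\ra}\,\big|\,S\big]=\Big(\frac{vr^2}2+o(1)\Big)\frac{x^2}n,
$$
because $\lambda K\log^2n\to0$. The G\"artner--Ellis theorem gives $\log\P(Z_n>x)\sim-x^2/(2vn)$. Negligible events do not matter here, as $x^2/n=\Ocal(\log n)$.

In this range also $J_n(x)\sim x^2/(2vn)$. Indeed, $y=\ell=0$ shows that always
\begin{equation}\label{Jgauss}
J_n(x)\le x^2/(2vn).
\end{equation}
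Conversely, let $\Phi_n(y)+I(\ell)=\Ocal(\log n)$. Then $y<K$, since $\varphi_n(K)\gg\log n$. Hoeffding's lemma gives $\varphi_n(h)\ge(h-\delta_n)_+^2/(2K^2)$ for $h<K$, so $\|(y-\delta_n)_+\|_2\le n^{o(1)}$. By Lemma~\ref{DV}(a), $\|\ell\|_2\le\|\ell\|_1^{1/4}\|\ell\|_3^{3/4}\le n^{1/4+o(1)}$. Hence $\la y,\ell\ra=o(x)$, which proves the claim. So \eqref{mainineq} holds in this range.

Passing to subsequences, we may now assume $x\gg\sqrt{n\log n}$. Let $\beta$ be either of the numbers $J_n((1\pm\eps)x)$. Then
\begin{equation}\label{apriori}
\beta\gg\log n,\qquad n(\beta/x)^2\le C\beta,\qquad\beta/x\le Cn^{-\delta/(d+2)}.
\end{equation}
The first bound follows from the last paragraph and the monotonicity of $J_n$, and the second from \eqref{Jgauss}. For the third, take a cube $B$ of side $r=\lceil n^{\delta/(d+2)}\rceil$. Let $y=(1+\delta)t_n\1_B$ and $\ell=fPf$, where $f$ is the multiple of $\operatorname{dist}(\cdot,B^{\rm c})$ for which $\|\ell\|_1=n$. Then \eqref{tnass} gives
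$$
\beta\le r^dn^{1-\delta}(1\vee t_n)+Cnr^{-2}\le Cnr^{-2}(1\vee t_n).
$$
Use this if $t_n\ge1/r$, and \eqref{Jgauss} otherwise.

\subsection{The upper bound}\label{sec-upper}

Let $\beta=J_n((1-\eps)x)$ and $\theta=\frac{4\beta}{\eps x}\vee n^{-1/2}$. By \eqref{apriori}, $\theta$ is admissible in Proposition~\ref{noise}, and $n\theta^2=\Ocal(\beta)$. We may assume $\P(Z_n>x)>0$. Let $\Q$ be the law of $(Y_z)_{z\in B_n}$ given $\{Z_n>x\}$. Its density is $\P(Z_n>x\,|\,Y)/\P(Z_n>x)$, so
\begin{equation}\label{entid}
-\log\P(Z_n>x)=\Ent(\Q|\mu^{\otimes B_n})+\E_\Q\big[-\log\P(Z_n>x\,|\,Y)\big].
\end{equation}

\medskip\noindent{\it Step 1: the cost of the scenery.}
First reveal the set $\Lcal=\{z\in B_n\colon Y_z\ge K\}$ and the values on it. Then reveal the other values in a fixed order. For $z\notin\Lcal$ let $\nu_z$ be the conditional law of $Y_z$ under $\Q$ given the past, and put $e_z=\Ent(\nu_z|\mu)$. We claim that
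\begin{equation}\label{chain}
\Ent(\Q|\mu^{\otimes B_n})\ge\Big(1-\frac\eps2\Big)\E_\Q[\Sigma]-o(1),\qquad\mbox{where}\quad\Sigma=\sum_{z\in\Lcal}\varphi_n(Y_z)+\sum_{z\notin\Lcal}e_z.
\end{equation}
By the chain rule, the entropy is a sum of contributions from the two stages. The function $\pi(h)=\P(Y_0\ge h)$ satisfies $\P(\pi(Y_0)\le r)\le r$. Hence
$$
\E\big[\exp\big\{(1-\tfrac\eps2)\varphi_n(Y_0)\1_{\{Y_0\ge K\}}\big\}\big]\le1+\int_0^{\pi(K)}r^{\eps/2-1}\,\d r,
$$
and the integral is negligible. By the entropy inequality, the first stage contributes at least $(1-\frac\eps2)\E_\Q[\sum_{\Lcal}\varphi_n(Y_z)]-o(1)$. In the second stage the reference law is $\mu$ conditioned on $(-\infty,K)$. So this stage contributes $\E_\Q[\sum_{z\notin\Lcal}(e_z+\log\P(Y_0<K))]$. This proves \eqref{chain}.

On $\Lcal$ put $y(z)=Y_z$ and $\xi_z=0$. On $B_n\setminus\Lcal$ put
$$
\xi_z=\overline Y_z-\E_{\nu_z}[\overline Y_0],\qquad y(z)=\E_{\nu_z}[\overline Y_0]\vee\big(\theta^{1/2}\1_{\{e_z>\theta^{1/2}\}}\big).
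$$
Then $\xi$ is a noise under $\Q$, $y\ge0$, and $Y\le y+\xi$ on $B_n$. Lemma~\ref{philemma}(b) gives \eqref{varcond}. By Lemma~\ref{philemma}(a), $\varphi_n(\theta^{1/2})\le C\theta\le C\theta^{1/2}e_z$ if $e_z>\theta^{1/2}$. Together with \eqref{phient}, this shows
\begin{equation}\label{PhiSigma}
\Phi_n(y)\le(1+o(1))\Sigma.
\end{equation}

\medskip\noindent{\it Step 2: the cost of the walk.}
Let $\lambda\in[0,\theta]$, $U=\lambda(y+\xi)\ge-1$ and $a=\Lambda_{B_n}(U)$. With $P$ restricted to $B_n$, the exponential Chebyshev inequality and \eqref{maxU} give
$$
\P(Z_n>x\,|\,Y)\le\e^{-\lambda x}\big\la\e^{U/2}\1_{\{0\}},(\e^{U/2}P\e^{U/2})^{n-1}\e^{U/2}\big\ra\le Cn^{d/2}\e^{-\lambda x+(n+1)a}.
$$
On the event of Proposition~\ref{noise} we have $(1-\eta)a\le\Psi_y((1+\eta)\lambda)+\eta\theta^2$. Since $c\Psi_y(\lambda)\le\Psi_y(c\lambda)$ for $c\ge1$, it follows that $(n+1)a\le n\Psi_y(c_n\lambda)+o(\beta)$ with deterministic $c_n\ge1$ tending to one. Thus
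\begin{equation}\label{walkcost}
-\log\P(Z_n>x\,|\,Y)\ge\max_{0\le\lambda\le\theta}\big[\lambda(1-\tfrac\eps2)x-n\Psi_y(\lambda)\big]-o(\beta).
\end{equation}
Consider the concave function $\lambda\mapsto\lambda(1-\eps)x-n\Psi_y(\lambda)$ on $[0,\infty)$. If its maximum is attained in $[0,\theta]$, then the maximum in \eqref{walkcost} is at least $\beta-\Phi_n(y)$, by Lemma~\ref{DV}(c). Otherwise the function is nonnegative at $\theta$, and the maximum in \eqref{walkcost} is at least $\eps\theta x/2\ge\beta$. In both cases,
$$
\Phi_n(y)-\log\P(Z_n>x\,|\,Y)\ge\beta-o(\beta).
$$
This holds with $\Q$-probability $1-o(1)$, and both terms on the left are always nonnegative. Now \eqref{entid}--\eqref{PhiSigma} give the first inequality in \eqref{mainineq}.

\subsection{The lower bound}\label{sec-lower}

Let $x^+=(1+\eps)x$ and $\beta=J_n(x^+)$. By Lemma~\ref{DV}(c), choose $y\in\Fcal$ with
\begin{equation}\label{ychoice}
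\Phi_n(y)+b\le\beta+1,\qquad\mbox{where}\quad b=\max_{\lambda\ge0}\big[\lambda x^+-n\Psi_y(\lambda)\big].
\end{equation}
There are two difficulties: $y$ may be spread over distant regions, and $\Psi_y$ may have a kink, so that no single tilt of the walk is adequate. Fix an integer $N\ge12/\eps$ and put
$$
k=\lceil4N/\eps\rceil,\qquad\lambda_j=\frac{j\beta}{Nx}\quad(1\le j\le k),\qquad\theta=\lambda_k\vee n^{-1/2},\qquad\eta=\theta^{1/6}.
$$
Again $\theta$ is admissible and $n\theta^2=\Ocal(\beta)$. Below, $C$ may depend on $\eps$ but not on $N$, whereas the $o(\cdot)$ terms may depend on both. Note that $\lambda_kx^+\le C\beta$.

\medskip\noindent{\it Step 1: folding the profile.}
We find a cube $B$ of side $R=\lceil\sqrt n\rceil$ and $\widehat y\colon B\to[0,\infty)$ with
\begin{equation}\label{fold}
\Phi_n(\widehat y)\le\Phi_n(y),\qquad\Lambda_B\big((1-\eta)\lambda_j\widehat y\big)\ge\Lambda\big((1-\eta)\lambda_jy\big)-Ck^2/n\quad(1\le j\le k).
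\end{equation}
The argument is a variant of the eigenvalue localization in \cite{GK00}. Let $\widehat y(z)=\max_{z'\in\Z^d}y(z+Rz')$. Its restriction to any cube of side $R$ satisfies the first inequality. Put $V_j=(1-\eta)\lambda_j\widehat y$. The Perron--Frobenius theorem on the torus gives a periodic $u_j>0$ and $a_j\ge0$ with $\e^{V_j}Pu_j=\e^{a_j}u_j$. Using $u_j$ in the definition of $I$, Lemma~\ref{DV}(b) shows $\Lambda((1-\eta)\lambda_jy)\le a_j$.

Normalize $m_j=u_jPu_j$ to have mass one per period. Let $\omega$ be the distance to $B^{\rm c}$ in the maximum norm. Averaging over the position of $B$, we find a cube for which $\{z\in B\colon\omega(z)\le R/(4dk)\}$ has mass at most $\frac12$ under $\sum_jm_j$. Then $\la m_j,\omega^2\ra\ge cn/k^2$ for every $j$. By \eqref{gst} and the eigenvalue equation,
$$
\la u_j\omega,P(u_j\omega)\ra\ge\la m_j,\omega^2\ra-C,\qquad\la u_j\omega,\e^{-V_j}u_j\omega\ra=\e^{-a_j}\la m_j,\omega^2\ra.
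$$
This proves \eqref{fold}. After a translation, $0\in B$.

\medskip\noindent{\it Step 2: tilting the scenery.}
Define $\Q=\bigotimes_{z\in B}\nu_z$ as follows. If $\widehat y(z)=0$, let $\nu_z=\mu$. If $0<\widehat y(z)<K$, let $\nu_z$ be the minimizer in \eqref{phient} for $h=\widehat y(z)$. In these two cases put $\xi_z=\overline Y_z-\E_{\nu_z}[\overline Y_0]$. If $\widehat y(z)\ge K$, let $\nu_z$ be $\mu$ conditioned on $[\widehat y(z),\infty)$. At these sites and outside $B$ put $\xi_z=0$. Then $\Ent(\Q|\mu^{\otimes B})=\Phi_n(\widehat y)$, $\xi$ is a noise under $\Q$, and $\widehat y$ satisfies \eqref{varcond} by Lemma~\ref{philemma}.

Let $\Gcal$ be the event that the conclusion of Proposition~\ref{noise} holds and $Y\ge-K$ on $B$. Each $\nu_z$ dominates $\mu$ stochastically, so $\Q(\Gcal)\to1$. The entropy inequality gives
\begin{equation}\label{Gprob}
-\log\P(\Gcal)\le\frac{\Phi_n(\widehat y)+\log2}{\Q(\Gcal)}\le\Phi_n(y)+o(\beta).
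\end{equation}
Put $W=\widehat y+\xi$. On $\Gcal$ we have $Y\ge W-\delta_n$ in $B$. Moreover, \eqref{noiseineq}, \eqref{fold} and $n\Psi_y(\lambda)\ge(\lambda x^+-b)_+$ yield
\begin{equation}\label{eiglower}
n\Lambda_B(\lambda_jW)\ge(1-\eta)n\Psi_y\big((1-\eta)\lambda_j\big)-o(\beta)\ge(\lambda_jx^+-b)_+-o(\beta).
\end{equation}

\medskip\noindent{\it Step 3: building blocks for the walk.}
Fix a scenery in $\Gcal$. Let $X_T=\sum_{i<T}W(S_i)$, and write $\P_z$ for the law of the walk started at $z$. A {\it block} is a quadruple $(z,z',T,w)$, with endpoints $z,z'\in B$, duration $T\in\N$ and gain $w\in\R$. Its cost is
$$
-\log\P_z\big(S_0,\dots,S_T\in B,\ S_T=z',\ X_T\ge w\big).
$$
Put $T_0=\lfloor n/(N+1)\rfloor$ and $w_0=(1+\frac\eps2)x/N$, so that $w_0\le\eps x/6$. We claim that there is a list of at most $2N$ blocks with
\begin{equation}\label{list}
\mbox{total duration}\le NT_0,\quad\mbox{total gain}\ge(N-1)w_0,\quad\mbox{total cost}\le b+\frac{C\beta}N+o(\beta).
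\end{equation}
If $W(z)\ge w_0$ for some $z$, take $N$ copies of a block of duration one starting at $z$. So assume $W<w_0$. Let $\tau=T_0\wedge\inf\{i\colon X_i\ge w_0\}$, so that $-2Kn\le X_\tau\le2w_0$. Fix $j$, let $u$ be the ground state of $\lambda_jW$ in $B$, and let $z$ maximize $u$. The process
$$
\exp\big\{\lambda_jX_i-i\Lambda_B(\lambda_jW)\big\}u(S_i)\1_{\{S_0,\dots,S_i\in B\}}
$$
is a martingale. Optional stopping gives
$$
\E_z\big[\exp\{\lambda_jX_\tau-\tau\Lambda_B(\lambda_jW)\}\1_{\{S_0,\dots,S_\tau\in B\}}\big]\ge1.
$$
Split the expectation according to $\tau$, $S_\tau$ and the value of $X_\tau$ rounded down to a multiple of $w_0/n$. There are polynomially many terms, and $\log n=o(\beta)$. By \eqref{eiglower}, we obtain a block with duration $T_j\le T_0$, gain $w_j\le2w_0$ and cost $c_j$, where
\begin{equation}\label{blockcost}
0\le c_j\le\lambda_jw_j-\frac{T_j}n(\lambda_jx^+-b)_++o(\beta).
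\end{equation}
In particular $w_j\ge-o(x)$. Call this block {\it fast} if $w_j\ge w_0$, and {\it slow} otherwise. A slow block has $T_j=T_0$.

Block $k$ is fast. Otherwise \eqref{blockcost} would give $\lambda_k(x^+-(N+1)w_0)\le b+o(\beta)$, whereas the left side is at least $\frac{4\beta}{\eps x}\cdot\frac{\eps x}3=\frac43\beta$. If block $1$ is fast, then $N$ copies of it satisfy \eqref{list}, since $2N\lambda_1w_0\le4\beta/N$.

In the remaining case there is $j$ such that block $j$ is slow and block $j+1$ is fast. For $0\le i\le N$ consider $i$ copies of the fast block and $\lfloor N-iT_{j+1}/T_0\rfloor$ copies of the slow one. The total duration lies in $[(N-1)T_0,NT_0]$. The total gain is less than $Nw_0$ for $i=0$, is at least $Nw_0-o(x)$ for $i=N$, and increases by at most $2w_0+o(x)$ when $i$ increases by one. So for some $i$ it lies in $[(N-1)w_0,(N+2)w_0]$, and is then at most $x^+$. By \eqref{blockcost} and $\lambda_{j+1}=\lambda_j+\lambda_1$, the total cost is at most
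$$
\lambda_jx^++2N\lambda_1w_0-\frac{(N-1)T_0}n(\lambda_jx^+-b)_++o(\beta)\le b+\frac{C\beta}N+o(\beta).
$$
This proves \eqref{list}, with error terms that are uniform on $\Gcal$.

\medskip\noindent{\it Step 4: gluing.}
For fixed $N$, the list of endpoints and durations can take only polynomially many values. Hence one deterministic such list works on an event $\Gcal'\subset\Gcal$ with $\P(\Gcal')\ge\e^{-o(\beta)}\P(\Gcal)$. Arrange the blocks in $[0,n]$, each preceded by a gap of length $\lfloor n/(4N(N+1))\rfloor$, increased by one if parity requires it. All endpoints lie within distance $C\sqrt n$ of the origin. By the local central limit theorem, the walk moves during each gap to the starting point of the next block with probability at least $c_Nn^{-d/2}$.

We also require that the local times of each gap, and of the stretch after the last block, have squared $\ell^2$-norm at most $2Gn$. By \eqref{silt}, this lowers the probability for each of these pieces by a negligible amount. Let $\mathcal S$ be the event, depending only on the walk, that all these norm bounds hold. Write $Z_n=Z'+Z''$, where $Z'$ is the sum over the times in the blocks. Since $(N-1)w_0-n\delta_n>(1+\frac\eps4)x$, the Markov property, \eqref{ychoice}, \eqref{Gprob} and \eqref{list} give
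$$
\P\big(Z'>(1+\tfrac\eps4)x,\ \mathcal S\big)\ge\exp\{-\beta-C\beta/N-o(\beta)\}.
$$
On $\mathcal S$, given the walk, $Z''$ is centered with variance $\Ocal(n)=o(x^2)$. Hence $\P(Z''\ge-\frac\eps4x\,|\,S)\ge\frac12$ on $\mathcal S$. Given the walk, $Z'$ and $Z''$ are increasing functions of independent variables. The Harris inequality therefore yields
$$
\P(Z_n>x)\ge\tfrac12\exp\{-\beta-C\beta/N-o(\beta)\}.
$$
Taking $N$ large completes the proof of Theorem~\ref{main}.\qed

\section{Analysis of the formula, and the proof of Theorem~\ref{diagram}}\label{sec-eval}

The Tail Assumption is now in force. Section~\ref{sec-chi} treats $\chi$, Section~\ref{sec-evalproof} proves Proposition~\ref{evaluation}, and Section~\ref{sec-finish} concludes.

\subsection{The cost of an island}\label{sec-chi}

The function $H^*$ is positive on $(0,\infty)$, finite and continuous on $[0,t_*)$, and infinite beyond $t_*$. It satisfies
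\begin{equation}\label{Hstar}
H^*(h)\sim\frac{h^2}{2\sigma^2}\quad(h\downarrow0),\qquad H^*(h)\sim Dh^q\quad(h\to\infty,\ q<\infty).
\end{equation}
For $q>1$ the second relation follows from Kasahara's theorem \cite[Theorem~4.12.7]{BGT87}. For $q=1$ it holds because $\E[\e^{sY_0}]$ is finite for $0\le s<D$ and infinite for $s>D$. Furthermore,
\begin{equation}\label{phiH}
\varphi_n(h)\ge H^*\big((h-\delta_n)_+\big),\qquad\varphi_n\to H^*\mbox{ locally uniformly on }[0,t_*).
\end{equation}
The inequality follows from $\E[\e^{s\overline Y_0}]\le\E[\e^{sY_0}]+s\delta_n\le\e^{s\delta_n}\E[\e^{sY_0}]$ for $h<K$, and from Chernoff's bound for $h\ge K$. For the convergence, note that for fixed $m$ and large $n$, $\varphi_n$ is at most the Cram\'er transform of $Y_0\wedge m$. The latter decreases to $H^*$ on $[0,t_*)$ as $m\to\infty$, and all these functions are monotone.

Call $(F,g)$ a {\it test pair} if both functions are nonnegative, smooth and compactly supported. In all our continuum problems it suffices to use test pairs, at the price of an arbitrarily small error in the constraints and in the cost. Indeed, truncate $g$, multiply it by a constant slightly less than one, mollify it, and approximate $|F|$ in $H^1$. When the cost function is $H^*$, this also gives $\max g<t_*$.

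\begin{lemma}\label{chilemma}
If $d=3$ or $q\ge d/2$, then $\gamma\in(0,\infty)$. If $q\ge d/2$, then $\chi$ is positive and continuous on $(0,t_*)$, and
$$
\chi(t)\sim\begin{cases}\gamma t^{4/5}&\mbox{as }t\downarrow0,\mbox{ if }d=3,\\
\gamma t^{d/(d+2)}&\mbox{as }t\downarrow0,\mbox{ if }d\ge4,\\
\gamma't^{2q/(d+2)}&\mbox{as }t\to\infty,\mbox{ if }q<\infty.\end{cases}
$$
Here $\gamma'\in(0,\infty)$ is the value of \eqref{chidef} at $t=1$ with $Dg^q$ in place of $H^*(g)$.
\end{lemma}

The third relation, for $q>1$, and the upper bound in the first are in \cite[Lemma~1.7]{GKS07}.

\begin{proof}
Write $\chi(t,T)$ for \eqref{chidef} with the constraint $\|F\|_2^2\le T$. The substitution $(rF(\cdot/r),g(\cdot/r))$ shows
\begin{equation}\label{scaling}
\chi(t,T)=T^{d/(d+2)}\chi(t/T).
\end{equation}
Combining two pairs into $((F_1^2+F_2^2)^{1/2},g_1\vee g_2)$ shows that $\chi(\cdot,\cdot)$ is subadditive. Hence
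$$
\chi\big((1-\eps)t+\eps t'\big)\le\chi(t)+\eps^{d/(d+2)}\chi(t').
$$
As $\chi$ is nondecreasing and finite on $[0,t_*)$, it is continuous there. Positivity will follow from the asymptotics at zero.

Let $d\ge4$. By \eqref{scaling}, $t^{-d/(d+2)}\chi(t)=\chi(1,1/t)$, which decreases to $\gamma<\infty$ as $t\downarrow0$. Since $2\le d/2\le q$, we have $H^*(h)\ge ch^{d/2}$ for all $h\ge0$. So $\gamma>0$, because the H\"older and Sobolev inequalities give
\begin{equation}\label{HS}
\int gF^2\le C\|g\|_{d/2}\Dcal(F).
\end{equation}

Next, replace $H^*(g)$ in \eqref{chidef} by a multiple of $g^\alpha$, where $\alpha\ge d/2$. The substitution $(r^{-d/2}F(\cdot/r),tg(\cdot/r))$ with $r^{d+2}=t^{-\alpha}$ shows that the value is a multiple of $t^{2\alpha/(d+2)}$. It is positive, since $\int gF^2\le C\|g\|_\alpha(1+\Dcal(F))$. This covers $\gamma$ in $d=3$ and $\gamma'$. Applying the same substitution to test pairs and using \eqref{Hstar} gives the upper bounds in the first and third relations.

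For the lower bound as $t\to\infty$, the set $\{g\le m\}$ contributes at most $m=o(t)$ to $\int gF^2$. Elsewhere $H^*(g)\ge(1-\eps)Dg^q$ if $m$ is large. For $d=3$ and $t\downarrow0$, take a pair of cost $\Ocal(t^{4/5})$ and a small $m>0$. We have $H^*(g)\ge c_mg^{3/2}$ on $\{g>m\}$, so by \eqref{HS} this set contributes $\Ocal(t^{4/3})=o(t)$. Elsewhere $H^*(g)\ge(1-\eps)g^2/(2\sigma^2)$.
\end{proof}

By the lemma, $\log\chi$ is a uniformly continuous function of $\log t$ (away from $t_*$ if $q=\infty$). The other ingredients of $M_n$ are powers. Thus, in case (i) of Theorem~\ref{diagram},
\begin{equation}\label{Mreg}
\lim_{\eps\to0}\limsup_{n\to\infty}\Big|\frac{M_n((1+\eps)nt_n)}{M_n(nt_n)}-1\Big|=0.
\end{equation}

\subsection{Proof of Proposition~\ref{evaluation}}\label{sec-evalproof}

Put $x=nt_n$ and fix a small $\eps>0$. We may pass to subsequences freely. Steps 1--4 treat case (i).

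\medskip\noindent{\it Step 1: the upper bound on $J_n$.}
Let $(x_0,x_1,x_2)$ be optimal for $M_n(x)$, and discard $x_1$ or $x_2$ if it is smaller than $\eps x$.

For the peak, choose $y_0,\ell_0\in\Fcal$ with $\|y_0\|_q=\|\ell_0\|_{q'}=\la y_0,\ell_0\ra=1$ and $I(\ell_0)\le(1+\eps)\rho$. Let $h$ be optimal in \eqref{peak} for $x_1$. The pair $(y,\ell)=(hy_0,x_1\ell_0/h)$ has $\la y,\ell\ra=x_1$ and $\Phi_n(y)+I(\ell)\le(1+2\eps)\Pi(x_1)$. Its mass is $\|\ell\|_1=\Ocal(x^{q/(q+1)})=o(n)$.

For the island, take a test pair $(F,g)$ and put
$$
y=hg(\cdot/r),\qquad f=(Tr^{-d})^{1/2}F(\cdot/r),\qquad\ell=fPf.
$$
With $t=x_2/n$, the parameters are chosen as follows.
$$
\begin{array}{l|c|c|c|l}
&T&h&r^{d+2}&(F,g)\mbox{ nearly optimal for}\\\hline
t\to0,\ d=3&n&t&n/t^2&\gamma\\
t\to0,\ d\ge4&x_2&1&x_2&\gamma\\
t\to t_0\in(0,t_*)&n&1&n&\chi(t_0)\\
t\to\infty&n&t&n/t^q&\gamma'
\end{array}
$$
If $q<d/2$, only the first row occurs, since in the others $A_n(x_2)\gg\Pi(x)$. In every row $r\to\infty$. Riemann sums and Lemma~\ref{DV}(a) give
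$$
\|\ell\|_1\sim T\|F\|_2^2,\qquad\la y,\ell\ra\sim hT\int gF^2,\qquad I(\ell)\le(1+o(1))Tr^{-2}\Dcal(F).
$$
Also $\Phi_n(y)\le(1+o(1))r^d\int H^*(hg)$. This follows from Lemma~\ref{philemma}(a) if $h\to0$, from \eqref{phiH} if $h=1$, and from $\varphi_n(\cdot)\le-\log\P(Y_0\ge\cdot)$ if $h\to\infty$. By Lemma~\ref{chilemma}, after shrinking $F$ slightly, we obtain
$$
\la y,\ell\ra\ge(1-\eps)x_2,\qquad\|\ell\|_1\le(1-\tfrac\eps4)n,\qquad\Phi_n(y)+I(\ell)\le(1+\eps)A_n(x_2).
$$

Combine peak and island by taking the maximum of the profiles $y$ and the sum of the functions $\ell$. Then $J_n((1-3\eps)x)\le(1+2\eps)M_n(x)$. Apply this to $x/(1-3\eps)$ and use \eqref{Mreg}. We get $J_n(x)\le(1+o(1))M_n(x)$.

\medskip\noindent{\it Step 2: splitting a nearly optimal profile.}
Let $\beta=M_n(x)$, which tends to infinity, and $h=x/\beta$. We have
\begin{equation}\label{hscale}
\beta^{1/q}=\Ocal(h)\quad\mbox{if }q\le d/2,\qquad\beta^{1/q}=o(h)\quad\mbox{if }q>d/2.
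\end{equation}
The first relation follows from $\beta\le\Pi(x)$. The second says that $\beta\ll x^{q/(q+1)}$, with exponent one if $q=\infty$. It follows from $\beta\le A_n(x)$ and Lemma~\ref{chilemma}. Indeed, $A_n(x)\le Cx^{d/(d+2)}$ if $t_n$ is bounded, while for $t_n\to\infty$,
$$
A_n(x)\le Cn(t_n^q/n)^{2/(d+2)}\ll n(t_n^q/n)^{1/(q+1)}=x^{q/(q+1)}.
$$

Take $(y,\ell)$ in \eqref{Jdef} with value at most $J_n(x)+1\le2\beta$, and put $X=\la y,\ell\ra\wedge x$. Replace $y$ by $(y-\delta_n)_+$. This changes $\la y,\ell\ra$ by $o(1)$, and by \eqref{phiH} the scenery cost of the old profile is at least $\sum H^*(y)$. We shall find $x_1,x_2\ge0$ with
\begin{equation}\label{goal}
x_1+x_2\ge X-C\eps x,\qquad\sum H^*(y)+I(\ell)+1\ge(1-C\eps)\big[\Pi(x_1)+A_n(x_2)\big],
\end{equation}
where $C$ does not depend on $\eps$. This gives $J_n(x)+2\ge(1-C\eps)M_n((1-C\eps)x)$, and \eqref{Mreg} finishes case (i).

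We first construct $y_1,y_2\le y$ with disjoint supports such that
\begin{equation}\label{split}
X':=\la y_1+y_2,\ell\ra\ge X-C\eps x,\qquad\|y_2\|_\infty=o(h),
\end{equation}
and such that $y_1$ has a fixed number $N\ge0$ of nonzero values, all of order $h$. If $q>d/2$, then $\|y\|_\infty\le C\beta^{1/q}=o(h)$, and we take $y_1=0$ and $y_2=y$.

If $q\le d/2$, then $\sum y^q\1_{\{y\ge1\}}\le C\beta\le Ch^q$. Along a subsequence, the $i$-th largest value of $y/h$ converges to some $\alpha_i$ for every $i$, and $\sum_i\alpha_i^q<\infty$. Choose $N$ such that $\alpha_i>0$ for $i\le N$ and $\sum_{i>N}\alpha_i^q\le\eps^q$. Let $N_n\to\infty$ so slowly that the values of ranks $N+1,\dots,N_n$ have $\ell^q$-norm at most $2\eps h$. They contribute at most $2\eps hI(\ell)/\rho\le C\eps x$ to $\la y,\ell\ra$. Let $y_1$ consist of the $N$ largest values, and $y_2$ of those of rank beyond $N_n$. Then \eqref{split} holds.

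\medskip\noindent{\it Step 3: separating the peak.}
We claim that there are $x_1\ge0$ and $f\in\Fcal$ with $\|f\|_2^2\le n$ and
\begin{equation}\label{separate}
x_1+(1+\eps)\la y_2,f^2\ra\ge X',\qquad\sum H^*(y_1)+I(\ell)+1\ge(1-\eps)\big[\Pi(x_1)+\Ecal(f)\big].
\end{equation}
If $N=0$, take $x_1=0$ and $f=\sqrt\ell$. Otherwise put $\lambda_0=\rho/\|y_1\|_q=\Ocal(1/h)$. For $0\le\lambda\le(1-\eps)\lambda_0$ let
$$
a(\lambda)=\sup\big\{\lambda\la y_2,f^2\ra-(1-\eps)\Ecal(f)\colon f\in\Fcal,\ \|f\|_2\le1\big\}.
$$
Note that $0\le a(\lambda)\le\lambda_0\|y_2\|_\infty=o(1)$. We show that
\begin{equation}\label{decouple}
\Lambda\big(\lambda(y_1+y_2)\big)\le(1+\eps)a(\lambda).
\end{equation}
By Lemma~\ref{DV}(b) and H\"older's inequality, $\Lambda(\lambda_0y_1)=0$. That is, $\la1-\e^{-\lambda_0y_1},f^2\ra\le\Ecal(f)$ for all $f\in\Fcal$. As $\lambda_0y_1\le\rho$, there is $c\in(0,\eps/2)$, independent of $n$ and $\lambda$, with
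$$
(1+c)(1-\e^{-\lambda y_1})\le(1-2c)(1-\e^{-\lambda_0y_1}).
$$
Fix $\vartheta>0$ with $N(1+1/c)\vartheta^2\le c$. Let $f\in\Fcal$ with $\Ecal(f)=1$, and put $f_1=(f-\vartheta)_+$ and $f_2=f\wedge\vartheta$. Then $\Ecal(f_1)+\Ecal(f_2)\le1$ and $f^2\le(1+c)f_1^2+(1+1/c)\vartheta^2$. Therefore
\begin{align*}
\la1-\e^{-\lambda y_1},f^2\ra&\le(1-2c)\Ecal(f_1)+c,\\
\la1-\e^{-\lambda y_2},f^2\ra&\le(1-\eps)\Ecal(f_2)+a(\lambda)\|f\|_2^2+\lambda\|y_2\|_\infty\sum f^2\1_{\{f>\vartheta\}}.
\end{align*}
By the Sobolev inequality, the sums of $f^2$ over $\{f>\vartheta\}$ and over the support of $y_1$ are bounded, uniformly in $f$ and $n$. Adding the two lines, we get for large $n$
$$
\la1-\e^{-\lambda(y_1+y_2)},f^2\ra\le\Ecal(f)+a(\lambda)\sum f^2\1_{\{y_1=0\}}.
$$
Since $\lambda y_2=o(1)$, this implies $\la f,Pf\ra\le(1+(1+\eps)a(\lambda))\la f,\e^{-\lambda(y_1+y_2)}f\ra$. This proves \eqref{decouple}.

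By Lemma~\ref{DV}(b), $I(\ell)\ge\lambda X'-(1+\eps)na(\lambda)$ for all these $\lambda$. As $\Ecal(f)$ is convex in $f^2$, the minimax theorem provides $f\in\Fcal$ with $\|f\|_2^2\le n$ and
$$
I(\ell)+1\ge(1-\eps)\big[\lambda_0x_1+\Ecal(f)\big],\qquad\mbox{where}\quad x_1=\big(X'-(1+\eps)\la y_2,f^2\ra\big)_+.
$$
Finally, $\sum H^*(y_1)\ge(1-\eps)D\|y_1\|_q^q$ by \eqref{Hstar}, and $D\|y_1\|_q^q+\lambda_0x_1\ge\Pi(x_1)$. This proves \eqref{separate}.

\medskip\noindent{\it Step 4: passing to the continuum.}
By \eqref{separate}, $\Ecal(f)=\Ocal(\beta)$. Suppose first that $q<d/2$, and fix a small $m>0$. By \eqref{Hstar}, \eqref{hscale} and \eqref{split},
$$
\sum y_2^{d/2}\1_{\{y_2>m\}}\le C_m\beta\|y_2\|_\infty^{d/2-q}=o(h^{d/2}).
$$
By the discrete version of \eqref{HS}, these sites contribute $o(h\beta)=o(x)$ to $\la y_2,f^2\ra$. If $d\ge4$, then also $\sum y_2^{d/2}\1_{\{y_2\le m\}}\le C\beta=o(h^{d/2})$. So $\la y_2,f^2\ra=o(x)$, and \eqref{goal} holds with $x_2=0$. If $d=3$, we delete the values above $m$ from $y_2$, and then have $H^*(y_2)\ge(1-\eps)y_2^2/(2\sigma^2)$.

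It remains to treat this last case and the case $q\ge d/2$. Choose $k_0\in(0,1)$ such that $\frac12k\cdot\Gamma k\le(1+\eps)(1-\widehat p(k))$ for $|k|\le k_0$, and put
$$
F(w)=(2\pi)^{-d}\int_{|k|\le k_0}\widehat f(k)\e^{{\rm i}k\cdot w}\,\d k,\qquad g(w)=y_2(\lfloor w\rfloor),\qquad w\in\R^d.
$$
Plancherel's identity gives $\|F\|_2^2\le n$ and $\Dcal(F)\le(1+\eps)\Ecal(f)$, as well as
$$
\big\|F-f(\lfloor\cdot\rfloor)\big\|_2^2=\int_{[0,1)^d}\int_{[-\pi,\pi]^d}|\widehat f(k)|^2\big|\e^{{\rm i}k\cdot w}\1_{\{|k|\le k_0\}}-1\big|^2\frac{\d k\,\d w}{(2\pi)^d}\le C_\eps\Ecal(f).
$$
Put $x_2=\int gF^2$. Since $\|g\|_\infty\Ecal(f)=o(x)$, the triangle inequality in $L^2(g\,\d w)$ gives $x_2^{1/2}\ge\la y_2,f^2\ra^{1/2}-o(x^{1/2})$. By \eqref{scaling} and its analogue for the quadratic cost, $(F,g)$ is admissible in the problem whose value is $A_n(x_2)$. Hence
$$
A_n(x_2)\le(1+C\eps)\Big[\Ecal(f)+\sum H^*(y_2)\Big].
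$$
Together with \eqref{split} and \eqref{separate}, this proves \eqref{goal}.

\medskip\noindent{\it Step 5: case {\rm(ii)}.}
We have $D\tau^q\le\Theta(\tau)<\infty$ and $\Theta(\tau)\le\Theta((1+\eps)\tau)\le(1+\eps)^q\Theta(\tau)$. Given $\ell_0$ in the definition of $\Theta$, choose $y_0\in\Fcal$ with $\la y_0,\ell_0\ra=\|y_0\|_q\|\ell_0\|_{q'}=1$. The pair $(t_ny_0,n\ell_0)$ shows $\limsup J_n(x)/n\le\Theta(\tau)$.

Conversely, a pair of value $\Ocal(n)$ in \eqref{Jdef} has $\la y,\ell\ra\ge x-\Ocal(n)=(1-o(1))x$. For fixed $m$, the sites with $y\le m$ contribute at most $mn=o(x)$. If $m$ is large, \eqref{Hstar}, \eqref{phiH} and H\"older's inequality give $\Phi_n(y)\ge(1-\eps)Dx^q\|\ell\|_{q'}^{-q}$. Using $\ell/n$ in the definition of $\Theta$ gives $\liminf J_n(x)/n\ge(1-\eps)\Theta(\tau)$.\qed

\subsection{Proof of Theorem~\ref{diagram}}\label{sec-finish}

In cases (i) and (ii), condition \eqref{tnass} holds for small $\delta$. This is clear for $q=\infty$. For $q<\infty$ its left side is at most $C(1\vee t_n)^q\le Cn^{1-1/q}(1\vee t_n)$. Apply Theorem~\ref{main}, and apply Proposition~\ref{evaluation} to $(1\pm\eps)t_n$. Then let $\eps\downarrow0$, using \eqref{Mreg} or the continuity of $\Theta$.

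In case (iii), the walk can stay on $k_p$ sites at a cost $\Ocal(n)=o(t_n^q)$. Requiring $Y>t_n$ on these sites gives the lower bound on the probability. For the upper bound, $\|\ell_n\|_\infty\le(n+1)/k_p$. So, by H\"older's inequality, $Z_n>nt_n$ implies that the sum of $(Y_z)_+^q$ over the range of the walk exceeds $k_pt_n^qn/(n+1)$. As $\E[\exp\{(1-\eps)D(Y_0)_+^q\}]<\infty$, this has probability at most $C_\eps^n\exp\{-(1-2\eps)k_pDt_n^q\}$.\qed

\begin{proof}[Proof of Corollary~\ref{phases} and of \eqref{example}]
For $x_n\ll n$, Lemma~\ref{chilemma} allows us to replace $A_n$, when it is finite, by a concave power. The minimum of a sum of two concave functions over $x_1+x_2=x$ is attained at an endpoint. Comparing the smaller endpoint value with $x_n^2/(2vn)$ gives the corollary.

For the $\pm1$ scenery, $H^*(h)\ge h^2/2$, with asymptotic equality at zero. In $d=4$ the substitution $(r^{-1}F(\cdot/r),r^{-2}g(\cdot/r))$ preserves $\Dcal(F)$, $\int g^2$ and $\int gF^2$. Letting $r\to\infty$ and optimizing over $g$, we see that $\gamma=\inf_F[\Dcal(F)+\frac12\|F\|_4^{-4}]$. For simple random walk, $\Dcal(F)=\frac18\|\nabla F\|_2^2$. The sharp Sobolev inequality \cite[Theorem~8.3]{LL01} then reads $\Dcal(F)^2\ge\frac{\pi^2}6\|F\|_4^4$. Hence $\gamma=\min_{a>0}[a+\pi^2/(12a^2)]=\frac32(\pi^2/6)^{1/3}$.
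\end{proof}

\section{Heuristics for the remaining questions}\label{sec-open}

The remarks in this section are not proved. Our theorems concern probabilities, and we have not determined the conditional law of walk and scenery. We expect that their rescaled profiles approach the minimizers of the limiting problems, when minimizers exist. The case $d=4$ is the most delicate. In the example \eqref{example}, islands of many different diameters have the same cost to leading order, so the true diameter must be selected by a correction of lower order. We have also left aside bounded sceneries with $t_n\to t_*$.

For $d\le2$ the shift in Proposition~\ref{noise} depends on the spatial scale, because $G_m(0)$ diverges as $m\downarrow0$. We expect Theorem~\ref{main} to persist, with the Gaussian term replaced by the constraint $\la y,\ell\ra\ge x$, once $t_n$ exceeds the scale of the limit law by a power of $n$. Closer to that scale a different description is needed; for $d=2$ under Cram\'er's condition it is given in \cite{FMW08}.

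\end{document}
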